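\documentclass[orivec]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\wf}{\operatorname{wf}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\El}{\mathit{El}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title{Decidability of Tarskian Set Constraints with Recursion and Function Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Tarskian set constraints with least fixpoints are known to be decidable over relation symbols, and undecidable when both constants and function symbols of arbitrary arity are admitted. Where the boundary lies has been open since the constraints were introduced in 1996. We determine it for every signature. Without constants, satisfiability is decidable and NEXPTIME-complete. One constant, one unary function symbol and one relation symbol make it undecidable. With one constant and two unary function symbols it is $\Sigma^1_2$-complete. We also derive consequences for enriched $\mu$-calculi and for Herbrand set constraints.
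\end{abstract}

\section{Introduction}\label{sec:intro}

Tarskian set constraints were introduced by McAllester, Givan, Witty and Kozen \cite{MGWK96,GMWK02} as a counterpart of the set constraints used in program analysis. Their symbols are interpreted in an arbitrary first-order structure rather than in the Herbrand universe, and $f(E_1,\ldots,E_k)$ denotes the image of $E_1\times\cdots\times E_k$ under $f$. Without recursion, satisfiability is decidable in nondeterministic doubly exponential time, and it is NEXPTIME-complete in the absence of constants \cite{GMWK02}; see also \cite{MP98}. Recursion is added by a least fixpoint operator. For recursive constraints the two extreme cases were settled in \cite{GMWK02}. They are EXPTIME-complete over relation symbols alone, and undecidable with constants and function symbols of arbitrary arity. The cases in between were left open.

Later work on enriched $\mu$-calculi covers two of these cases. Constants without function symbols fit into the hybrid $\mu$-calculus \cite{SV01}. Unary function symbols without constants fit into the $\mu$-calculus with converse and counting \cite{BLMV08}. Two cases are beyond these results and, to our knowledge, have remained open. The first is that of arbitrary function symbols without constants. A total binary function connects any two elements, so there are no tree-shaped models. The second is that of unary function symbols with constants. It fits into the $\mu$-calculus with converse, counting and nominals, which Bonatti and Peron proved undecidable \cite{BP04}. Their result does not transfer, because Tarskian constraints have no converse modalities.

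We settle both cases and classify all finite signatures as follows.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline
constants & function symbols & relation symbols & satisfiability\\
\hline
none & some of arity $\geq 2$ & any & NEXPTIME-complete\\
some & exactly one, unary & some & $\Sigma^0_1$-complete\\
some & two, or one of arity $\geq 2$ & any & $\Sigma^1_2$-complete\\
\hline
none & all unary & any & in EXPTIME\\
any & none & any & in EXPTIME\\
some & exactly one, unary & none & decidable\\
\hline
\end{tabular}
\end{center}
The first three rows are our results. The last three are consequences of \cite{SV01,BLMV08,Rabin69}, for which we include short proofs.

The decidable fragment of the first row lacks the finite model property. For example, the constraint
\[ \top\subseteq \mu X.\,\neg\bigl(h(\neg X,\top)\cup h(\top,\neg X)\bigr) \]
says that one cannot pass from a value of $h$ to one of its arguments forever. It holds in a term algebra, but in no finite structure. Our decision procedure therefore searches for a different finite object, in which functions are relations that are total only up to types. From such an object an infinite model can be built, see Section~\ref{sec:decide}.

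A constant $c$ breaks this construction, since the elements $c,f(c),f(f(c)),\ldots$ cannot be duplicated. We show that on these elements well-foundedness conditions force an unknown relation to be multiplication by a fixed number. This yields both undecidability results, see Section~\ref{sec:const}. It also shows that the $\mu$-calculus with one nominal and one injective program is undecidable without any converse modality, see Section~\ref{sec:appl}. Section~\ref{sec:conclusion} lists the questions that remain.

\section{Tarskian Set Constraints with Recursion}\label{sec:prelim}

A \emph{signature} is a finite set of \emph{constants}, of arity $0$, and of \emph{function symbols} and \emph{relation symbols}, of positive arity. In addition there is an infinite supply of \emph{set variables}. \emph{Expressions} are given by
\[ E ::= X \mid g(E_1,\ldots,E_k) \mid E\cup E \mid \neg E \mid \mu X.E, \]
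where $g$ is a symbol of arity $k\geq 0$, and in $\mu X.E$ every free occurrence of $X$ in $E$ lies under an even number of negations. We use $\cap$, $\setminus$, $\nu$, $\emptyset=\mu X.X$ and $\top=\neg\emptyset$ as usual. A \emph{constraint} has the form $E\subseteq F$ or $E\not\subseteq F$. A \emph{system} is a finite set of constraints.

A \emph{frame} $M$ consists of a non-empty domain $D$, a set $X^M\subseteq D$ for each set variable, and a relation $g^M\subseteq D^{k+1}$ for each symbol $g$ of arity $k$. We call $(b_1,\ldots,b_k,a)\in g^M$ a \emph{$g$-edge at $a$} with \emph{arguments} $b_1,\ldots,b_k$. The expression $g(E_1,\ldots,E_k)$ denotes the set of all $a$ that have a $g$-edge whose $i$-th argument lies in $E_i^M$ for every $i$. The Boolean operators have their usual meaning, and $\mu$ denotes the least fixpoint. A frame is a \emph{structure} if, for every constant and every function symbol $g$, each $k$-tuple is the argument tuple of exactly one $g$-edge. A \emph{model} of a system is a structure in which all its constraints hold. A system is \emph{satisfiable} if it has a model.

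Fix a system $N$ of size $n$. Symbols that do not occur in $N$ are ignored. Each constraint says that an expression $E\setminus F$ is empty, or that it is non-empty. We put these expressions and their complements into negation normal form, using $\cap$, $\nu$ and the duals $\bar g(E_1,\ldots,E_k)=\neg g(\neg E_1,\ldots,\neg E_k)$, and we rename bound variables apart. Let $Q$ be the set of occurrences of subexpressions in the result, so $|Q|=O(n)$. Every $q\in Q$ denotes a set $q^M$, where a bound variable denotes the value of the fixpoint that binds it. Every $q\in Q$ has a dual $\bar q\in Q$ that denotes its complement in all frames.

The \emph{type} of an element $a$ is $\tp_M(a)=\{q\in Q\mid a\in q^M\}$. Whether $N$ holds in a frame depends only on the set of types that the frame realizes.

The \emph{evaluation game} $\G(M)$ is played by Eve and Adam. Its \emph{main positions} are the pairs $(a,q)\in D\times Q$, with the following moves.
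\begin{itemize}
\item If $q$ is a free variable or its negation, the play ends. Eve wins iff $a\in q^M$.
\item If $q$ is $q_1\cup q_2$, Eve moves to some $(a,q_i)$. If $q$ is $q_1\cap q_2$, Adam does.
\item If $q$ is a fixpoint with body $q'$, or the variable bound by that fixpoint, the play moves to $(a,q')$.
\item If $q=g(q_1,\ldots,q_k)$, Eve chooses a $g$-edge $e=(b_1,\ldots,b_k,a)$ and moves to the \emph{auxiliary position} $(e,q)$. Then Adam chooses an index $i$ and moves to $(b_i,q_i)$. For $q=\bar g(q_1,\ldots,q_k)$ the roles are exchanged.
\end{itemize}
A player who cannot move loses. Each bound variable has a positive \emph{priority} in $O(n)$, odd for $\mu$, even for $\nu$, and larger for outer binders. A position $(a,X)$ has the priority of the bound variable $X$, and all other positions have priority $0$. An infinite sequence of objects with priorities is \emph{even} if the largest priority that occurs infinitely often is even. Eve wins the even infinite plays.

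We use the standard adequacy and positional determinacy theorems \cite{EJ91,Zielonka98}: \emph{Eve wins from $(a,q)$ iff $q\in\tp_M(a)$, and she has a single positional strategy $\sigma_M$ that wins from all these positions.} They apply because $\G(M)$ is the usual $\mu$-calculus game on the graph that has a node for each element and each edge of $M$. A play from such a position that follows $\sigma_M$ visits only positions won by Eve.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $a$ and $a'$ be elements of frames $M$ and $M'$. If Eve wins $\G(M')$ from $(a',q)$ for every $q\in\tp_M(a)$, then $\tp_{M'}(a')=\tp_M(a)$.
\end{lemma}
\begin{proof}
We have $\tp_M(a)\subseteq\tp_{M'}(a')$, and every type contains exactly one of $q$ and $\bar q$ for each $q$.\qed
\end{proof}

\begin{lemma}[Countable Models]\label{lem:countable}
A satisfiable system has a countable model.
\end{lemma}
\begin{proof}
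In a model $M$ choose one element of each type. Close this set under the constants and functions, and under the arguments of the edges that $\sigma_M$ chooses at its elements. The induced frame $M'$ is a countable structure. In $\G(M')$ Eve can still follow $\sigma_M$, and Adam has no new moves. By Lemma~\ref{lem:transfer}, $M'$ realizes the same types as $M$.\qed
\end{proof}

The next lemma is a form of the signature technique of Streett and Emerson \cite{SE89,EJ91}.

\begin{lemma}[Redirection]\label{lem:rank}
Let $H$ be a directed graph with vertex priorities in $\{0,\ldots,\kappa\}$ in which every infinite path is even. There is a map $\rho$ from the vertices to a well-ordered set with the following property. If $v_0,v_1,\ldots$ are vertices such that for each $j$ there is an arc $v_j\to w_j$ with $\rho(v_{j+1})\leq\rho(w_j)$, then $v_0,v_1,\ldots$ is even.
\end{lemma}
\begin{proof}
For odd $p$, write $v\succ_p w$ if there is a path from $v$ to $w$ with at least one arc on which the largest priority, disregarding the last vertex, is $p$. By assumption there is no infinite $\succ_p$-chain. So we can define ordinals $\rho_p(v)=\sup\{\rho_p(w)+1\mid v\succ_p w\}$. For even $p$ let $\rho_p=0$. Put $\rho=(\rho_\kappa,\ldots,\rho_0)$, ordered lexicographically.

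Let $v\to w$ be an arc, and let $p$ be odd and at least the priority of $v$. Then $w\succ_p z$ implies $v\succ_p z$, so $\rho_p(v)\geq\rho_p(w)$. If $v$ has priority $p$, then $v\succ_p w$ and the inequality is strict.

Suppose the largest priority $p$ that occurs infinitely often in $v_0,v_1,\ldots$ is odd. Then from some point on the tuples $(\rho_\kappa,\ldots,\rho_p)(v_j)$ never increase lexicographically, and they decrease infinitely often. This is impossible.\qed
\end{proof}

\section{Decidability of the Constant-Free Fragment}\label{sec:decide}

We show that a system without constants is satisfiable iff it holds in a frame of exponential size that meets the following condition.

\begin{definition}[Type-Total Frame]
A frame $K$ is \emph{type-total} if for every function symbol $g$ of arity $k$ and all types $\tau_1,\ldots,\tau_k$ realized in $K$, there is a $g$-edge in $K$ whose arguments have the types $\tau_1,\ldots,\tau_k$.
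\end{definition}

Every structure is type-total. For another example, consider the constraint $\top\subseteq\mu X.\neg f(\neg X)$, which has only infinite models. It holds in the frame with elements $0,1$ and the single $f$-edge $(0,1)$. Both elements have the same type, so this frame is type-total.

\begin{lemma}[Completion]\label{lem:complete}
If a system without constants holds in a type-total frame $K$, then it is satisfiable.
\end{lemma}
\begin{proof}
We build a structure $M$ together with a map $\eta$ from $M$ to $K$. Every edge of $M$ at an element $x$ will have an \emph{origin}, which is an edge of $K$ at $\eta(x)$ for the same symbol. Free set variables are interpreted by their preimages under $\eta$.

A \emph{copy} of $a\in K$ is the following tree. Its root is mapped to $a$. For each node $x$, each symbol $g$ and each $g$-edge $e=(b_1,\ldots,b_k,\eta(x))$ of $K$, there are fresh nodes $y_1,\ldots,y_k$ with $\eta(y_i)=b_i$ and a $g$-edge $(y_1,\ldots,y_k,x)$ with origin $e$. We call it a \emph{tree edge}.

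Let $M_0$ be the disjoint union of one copy of each element of $K$. To obtain $M_{j+1}$, consider every function symbol $g$ and every tuple $(x_1,\ldots,x_k)$ over $M_j$ that is not the argument tuple of a $g$-edge of $M_j$. By type-totality there is a $g$-edge $e=(b_1,\ldots,b_k,a)$ of $K$ with
\[ \tp_K(b_i)=\tp_K(\eta(x_i))\qquad\text{for all } i. \]
Add a fresh copy of $a$, with root $z$, and the $g$-edge $(x_1,\ldots,x_k,z)$ with origin $e$. We call this edge a \emph{link}. Let $M$ be the union of the $M_j$. The \emph{level} of an element is the least $j$ such that it belongs to $M_j$.

There are no constants, so the argument tuple of a tree edge is non-empty and consists of nodes created together with that edge. Hence no other edge has this tuple for the same symbol. For a function symbol, every other tuple receives exactly one link. Thus $M$ is a structure.

We show that Eve wins $\G(M)$ from $(x,q)$ whenever $q\in\tp_K(\eta(x))$. She maintains a shadow play in $\G(K)$ that starts in a position won by her and follows $\sigma_K$. It is at $(\eta(y),q')$ whenever the real play is at $(y,q')$. Boolean moves, fixpoint moves and choices of an index are the same in both plays. If $\sigma_K$ chooses an edge $e$, she chooses the tree edge with origin $e$. If Adam chooses an edge, the shadow play takes its origin.

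After a tree edge the two plays correspond again. After a link the real play is at some $(x_i,q')$ and the shadow play is at $(b_i,q')$. Then $q'\in\tp_K(b_i)=\tp_K(\eta(x_i))$, so Eve can start a new shadow play at $(\eta(x_i),q')$.

Passing through a link lowers the level, and passing through a tree edge preserves it. So there is a last shadow play. From its start on, the two plays have the same priorities and end in the same way, if they end. Hence Eve wins. By Lemma~\ref{lem:transfer}, $\tp_M(x)=\tp_K(\eta(x))$ for all $x$. As $\eta$ is onto, $M$ and $K$ realize the same types.\qed
\end{proof}

Merging all elements of the same type may create infinite plays that Eve loses. As in the automata-theoretic treatment of the $\mu$-calculus \cite{SE89}, we therefore refine types by the states of a deterministic automaton. We use the following determinization theorem \cite{Piterman07}: a nondeterministic B\"uchi word automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states, over any finite alphabet.

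\begin{lemma}[Small Frames]\label{lem:small}
A satisfiable system of size $n$ holds in a type-total frame with $2^{n^{O(1)}}$ elements.
\end{lemma}
\begin{proof}
Let $M$ be a model with domain $D$. A \emph{step} from $a$ to $b$ is a pair $(e,i)$, where $e$ is an edge at $a$ with $i$-th argument $b$. Its \emph{profile} $t(e,i)$ is the set of all triples $(q,p,q')$ such that $q\in\tp_M(a)$ and there is a finite play from $(a,q)$ to $(b,q')$ with these properties:
\begin{itemize}
\item it follows $\sigma_M$;
\item it has exactly one auxiliary position, which belongs to $e$, and its last move is the choice of $i$ there;
\item its largest priority, disregarding the last position, is $p$.
\end{itemize}
Call a sequence $t_0t_1\ldots$ of sets of triples \emph{bad} if, from some index on, there are triples $(q_j,p_j,q_{j+1})\in t_j$ such that the sequence of the $p_j$ is not even. The profiles of an infinite sequence of consecutive steps of $M$ do not form a bad sequence. Otherwise the finite plays would concatenate to a play that follows $\sigma_M$ from a position won by Eve and is lost by her.

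A B\"uchi automaton with $O(n^2)$ states recognizes the bad sequences, by guessing the starting index, the triples and the odd priority. Determinize and complement it. This gives a deterministic parity automaton for the sequences that are not bad. Let $S$ be its set of reachable states and $\delta$ its transition function. Then $|S|\leq 2^{n^{O(1)}}$. Badness is independent of finite prefixes, so the same sequences are accepted from every state.

Let $H$ be the graph on $D\times S$ with an arc $(a,s)\to(b,\delta(s,t(e,i)))$ for each step $(e,i)$ from $a$ to $b$. Give $(a,s)$ the priority of $s$. Every infinite path of $H$ is even, so Lemma~\ref{lem:rank} provides a map $\rho$. For a realized type $\tau$ and $s\in S$, let $[\tau,s]$ be a pair $(a,s)$ that minimizes $\rho$ subject to $\tp_M(a)=\tau$.

The frame $K$ contains all pairs $[\tau,s]$. For each function symbol $g$ and each tuple of realized types it also contains one pair $(a,s)$, with arbitrary $s$, such that $a$ has a $g$-edge with these argument types. So $|K|\leq 2^{|Q|}|S|+n2^{n|Q|}$. Put $(a,s)\in X^K$ iff $a\in X^M$. For each $(a,s)\in K$, each symbol $g$ and each $g$-edge $e=(b_1,\ldots,b_k,a)$ of $M$, let $K$ have the $g$-edge at $(a,s)$ whose $i$-th argument is
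\[ [\,\tp_M(b_i),\ \delta(s,t(e,i))\,]. \]
We call $e$ a \emph{source} of this edge.

We claim that $\tp_K(a,s)=\tp_M(a)$. At a position $((a,s),q)$ with $q\in\tp_M(a)$, Eve plays as $\sigma_M$ does at $(a,q)$. If $\sigma_M$ chooses an edge $e$, she chooses the edge made from $e$ and regards $e$ as its source. If Adam chooses an edge, she fixes a source $e$ and chooses the index that $\sigma_M$ prescribes for $e$. Arguments are replaced by pairs whose first component has the same type in $M$, so the condition $q\in\tp_M(a)$ is invariant. Hence Eve wins all finite plays. She also wins an infinite play with finitely many auxiliary positions, because a tail of it follows $\sigma_M$ in $M$.

Any other play runs through elements $(a_0,s_0),(a_1,s_1),\ldots$ using sources $e_j$ and indices $i_j$, where $s_{j+1}=\delta(s_j,t(e_j,i_j))$. Let $b$ be the $i_j$-th argument of $e_j$. Then $H$ has the arc $(a_j,s_j)\to(b,s_{j+1})$, and $\rho(a_{j+1},s_{j+1})\leq\rho(b,s_{j+1})$ by minimality. By Lemma~\ref{lem:rank} the run $s_0s_1\ldots$ is accepting, so the sequence of the $t(e_j,i_j)$ is not bad. The segments of the play yield consecutive triples in these profiles. Therefore the play is even.

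The claim follows by Lemma~\ref{lem:transfer}. So $K$ realizes the same types as $M$, and the additional pairs make $K$ type-total.\qed
\end{proof}

NEXPTIME-hardness of the constant-free fragment is known even without recursion \cite{GMWK02}. For the classification we need it for each fixed signature.

\begin{lemma}[Hardness]\label{lem:hard}
Satisfiability is NEXPTIME-hard over every signature with a function symbol $h$ of arity at least two.
\end{lemma}
\begin{proof}
Further arguments can be filled with $\top$, so let $h$ be binary. It is NEXPTIME-hard to decide whether a domino system tiles the $2^m\times 2^m$ torus so that the bottom row starts with a given word of length $m$ \cite{BGG97}. A \emph{cell} consists of $2m$ coordinate bits and a tile. Three groups of set variables assign to each element an \emph{own}, a \emph{left} and a \emph{right} cell. For each variable $X$ of the first group, with counterparts $X_l$ and $X_r$, take
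\[ h(X,\top)\subseteq X_l,\quad h(\neg X,\top)\subseteq\neg X_l,\quad h(\top,X)\subseteq X_r,\quad h(\top,\neg X)\subseteq\neg X_r. \]
So the left and right cells of $h(x,y)$ are the own cells of $x$ and $y$. Boolean constraints of polynomial size say the following of every element. Each group encodes exactly one tile. The own cell respects the given word, and its coordinate bits are those of the left cell plus one, modulo $2^{2m}$. The left and right cells have equal tiles if their coordinates are equal, and matching tiles if they are adjacent.

In a model, iterating $x\mapsto h(x,x)$ reaches all coordinates, and any two own cells are compatible. So the own cells form a tiling. Conversely, let $C$ be the set of cells of a tiling. Take the domain $C\times C$, with the components as left and right cells. Let the own cell be the member of $C$ that follows the left cell, and let $h(x,y)$ be the pair of the own cells of $x$ and $y$. This is a model.\qed
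\end{proof}

\begin{lemma}[Exponential Cases]\label{lem:exp}
Satisfiability is in EXPTIME for systems without function symbols, and for systems without constants whose function symbols are unary.
\end{lemma}
\begin{proof}
Satisfiability in the $\mu$-calculus with converse, nominals and the universal program is in EXPTIME \cite{SV01}. Let a proposition $\El$ mark the domain. Translate constants to nominals, $g(E)$ to $\dia{g}(\El\wedge E)$, and $g(E_1,\ldots,E_k)$ with $k\geq2$ to $\dia{g}\bigwedge_i\dia{i}(\El\wedge E_i)$. Using the universal program, state the constraints relative to $\El$. Also state that $\El$ is non-empty, contains the nominals, and implies $\dia{f^-}\El$ for each function symbol $f$.

A model of the system gives a Kripke model, by adding a node for each edge with at least two arguments. A Kripke model induces a frame on $\El$ in which the system holds. Its $g$-edges at $a$, for $k\geq 2$, are the tuples $(b_1,\ldots,b_k,a)$ such that some $g$-successor of $a$ has each $b_i$ as an $i$-successor. If there are no function symbols, this frame is a structure. Otherwise it is type-total, and Lemma~\ref{lem:complete} applies.\qed
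\end{proof}

\begin{theorem}[Constant-Free Decidability]\label{theo:decide}
Satisfiability of Tarskian set constraints with recursion, with function and relation symbols of arbitrary arity and without constants, is NEXPTIME-complete.
\end{theorem}
\begin{proof}
Guess a frame $K$ within the bound of Lemma~\ref{lem:small}. It has at most $n|K|^{n+1}$ edges. Compute the types by nested fixpoint iteration, in time $(|K|+1)^{O(n)}$. Accept if $K$ is type-total and the system holds in it. This is correct by Lemmas~\ref{lem:complete} and~\ref{lem:small}. Hardness is Lemma~\ref{lem:hard}.\qed
\end{proof}

\section{Constants and Function Symbols}\label{sec:const}

We now admit a constant $c$ together with a unary function symbol $f$. We first prove the lower bounds and then the matching upper bounds. The idea of fixing the shape of a model by a nominal, injective programs and well-foundedness is due to Bonatti and Peron \cite{BP04}. Colcombet and Manuel \cite{CM14} use a least fixpoint to test that a matching in a data word is increasing. In our setting no relation can be followed in both directions, so the inverses have to be forced as well.

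It is convenient to use the notation of dynamic logic. A symbol $r$ of arity one is read as a \emph{program} that leads from $x$ to $y$ iff $(y,x)$ is an $r$-edge. For a function symbol this means $r(y)=x$. Such a program is \emph{injective}: at most one $x$ leads to any given $y$. Programs are combined by composition, union, star and tests $E?$, and $\pi^+$ is $\pi;\pi^*$. The expression $\dia{\pi}E$ is defined by
\begin{gather*}
\dia{r}E=r(E),\qquad \dia{F?}E=F\cap E,\qquad \dia{\pi;\pi'}E=\dia{\pi}\dia{\pi'}E,\\
\dia{\pi\cup\pi'}E=\dia{\pi}E\cup\dia{\pi'}E,\qquad \dia{\pi^*}E=\mu X.\,E\cup\dia{\pi}X,
\end{gather*}
with $X$ fresh, and $[\pi]E=\neg\dia{\pi}\neg E$. The expression $\mu X.[\pi]X$ denotes the elements at which no infinite $\pi$-chain starts. We write $\wf(\pi)$ for the constraint $\top\subseteq\mu X.[\pi]X$. In particular, $\wf(\pi)$ excludes $\pi$-cycles.

Let $Z$ be a set variable, and put
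\[ U=\mu X.\,c\cup f(X\setminus Z),\qquad d=U?;f;(U\setminus Z)?. \]

\begin{lemma}[Line]\label{lem:line}
Assume $\wf(d)$. Let $m$ be the least number with $f^m(c)\in Z$, and let $m=\infty$ if there is none. Then $U$ consists of the elements $f^i(c)$ with $i\in\Nat$ and $i\leq m$, and these are pairwise distinct. The program $d$ consists of the pairs $(f^{i+1}(c),f^i(c))$ with $i<m$.
\end{lemma}
\begin{proof}
Only distinctness needs an argument. If $m$ is finite, a repetition gives an earlier element of $Z$. If $m=\infty$, it gives a $d$-cycle.\qed
\end{proof}

All systems constructed below contain $\wf(d)$. We identify $f^i(c)$ with $i$. So $U$ is $\{0,\ldots,m\}$ or $\Nat$, and $d$ is the predecessor relation. Inside programs, each of the further symbols $r=s,u_p,v_p$ stands for $U?;r;U?$. Consequently our inclusions hold trivially outside $U$, and the truth of our constraints depends only on the restriction of the structure to $U$.

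\begin{lemma}[Successor]\label{lem:suc}
Let $U=\{0,\ldots,m\}$ and let $s$ be a relation symbol. The system
\[ \Suc:\qquad U\setminus Z\subseteq\dia{s}\top,\qquad \wf(s),\qquad \wf(s;d;d^+) \]
holds iff the program $s$ is $\{(i,i+1)\mid i<m\}$.
\end{lemma}
\begin{proof}
The successor relation satisfies $\Suc$, since $U$ is finite and $s;d;d^+$ is strictly decreasing. Conversely, assume $\Suc$. If $s$ leads from $x$ to $y\geq x+2$, then $s;d;d^+$ leads from $x$ to $x$. So $s$ increases by at most one. A maximal $s$-path from $0$ is finite, has no repetition, and can only end in $m$. After $0,\ldots,i$ it can only continue with $i+1$. Hence it is $0,1,\ldots,m$. Any further pair $(x,y)$ in $s$ has $y\leq x$ and would close a cycle.\qed
\end{proof}

For $p\geq2$ take fresh symbols $u_p,v_p$ of arity one and a fresh set variable $W_p$. Put $A_p=U\cap W_p$ and $B_p=\dia{(d^p)^*}c$. Then $B_p$ is the set of multiples of $p$ in $U$. The system $\Mul_p$ consists of
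\begin{gather}
A_p\subseteq[d]A_p,\quad A_p=\dia{u_p}\top,\quad B_p=\dia{v_p}\top,\quad \top\subseteq[u_p]B_p\cap[v_p]A_p,\label{eq:dom}\\
\wf(u_p;v_p;d^+),\qquad \wf(v_p;u_p;d^+),\label{eq:down}\\
\wf(u_p;d^+;v_p;d^+).\label{eq:mono}
\end{gather}
The system $\Mul'_p$ additionally contains
\begin{equation}
\wf(u_p;v_p;s^+),\qquad \wf(v_p;u_p;s^+).\label{eq:up}
\end{equation}

\begin{lemma}[Multiplication]\label{lem:mul}
Assume that either
\begin{enumerate}
\item[(i)] $U$ is finite and $\Suc$ and $\Mul'_p$ hold, or
\item[(ii)] $u_p$ and $v_p$ are function symbols and $\Mul_p$ holds.
\end{enumerate}
Then the program $u_p$ is $\{(x,px)\mid px\in U\}$ and $v_p$ is its inverse. Conversely, these two programs satisfy $\Mul_p$ with $W_p=\{x\mid px\in U\}$. They satisfy $\Mul'_p$ if $U$ is finite and $s$ is the successor relation.
\end{lemma}
\begin{proof}
We drop the index $p$. By (\ref{eq:dom}), $A$ is an initial segment of $U$, the program $u$ has domain $A$ and leads into $B$, and $v$ has domain $B$ and leads into $A$. So $u;v$ has domain $A$ and leads into $A$.

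Let $u;v$ lead from $x$ to $y$. We show that $y=x$. If $y>x$, then $u;v;d^+$ has a cycle, contrary to (\ref{eq:down}). In case (i), $y<x$ is excluded in the same way by (\ref{eq:up}). In case (ii) we use induction on $x$. If $y<x$, then $y\in A$ and the induction hypothesis imply that $u;v$ leads from $y$ to $y$. This contradicts the injectivity of $u;v$. The same argument shows that $v;u$ is contained in the identity.

If $u$ leads from $x$ to $y$, then $y$ has a $v$-successor, which must be $x$. Hence every $u$-successor of $x$ equals $y$. By symmetry, $u$ is a bijection from $A$ onto $B$ with inverse $v$.

If $u$ maps $x<x'$ to $y>y'$, then $x,y,y',x',x$ is a cycle of $u;d^+;v;d^+$, contrary to (\ref{eq:mono}). So $u$ is the increasing bijection from the initial segment $A$ onto $B$. It maps $x$ to $px$.

For the converse, (\ref{eq:dom}) is immediate. The programs in (\ref{eq:down}) and (\ref{eq:mono}) are strictly decreasing. Those in (\ref{eq:up}) are strictly increasing on a finite set.\qed
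\end{proof}

A \emph{counter machine} is a finite control graph whose arcs carry instructions: increment a counter, decrement a positive counter, or test that a counter is zero. It starts with all counters zero. Let $p_1=2,p_2=3,\ldots$ be the primes. Following Minsky \cite{Minsky67}, we encode counter values $n_1,\ldots,n_k$ by $\prod_j p_j^{n_j}$. The initial code $1$ is denoted by $\dia{d}c$. The three instructions on counter $j$ become the programs $u_{p_j}$, $v_{p_j}$ and $(U\setminus B_{p_j})?$. By Kleene's theorem, the instruction sequences on the control paths between two given states are described by a regular expression, and hence by a program. Under the conclusion of Lemma~\ref{lem:mul}, this program leads from one code to another iff there is a corresponding run all of whose codes lie in $U$.

\begin{lemma}[$\Sigma^0_1$-Hardness]\label{lem:re-hard}
Satisfiability is $\Sigma^0_1$-hard over every signature with a constant, a unary function symbol and a relation symbol.
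\end{lemma}
\begin{proof}
It is $\Sigma^0_1$-complete to decide whether a machine with two counters reaches its final state \cite{Minsky67}. Let $\pi$ describe the control paths from the initial to the final state. Treat $s,u_2,v_2,u_3,v_3$ as relation symbols and take the system
\[ \wf(d),\quad U\cap Z\not\subseteq\emptyset,\quad \Suc,\quad \Mul'_2,\quad \Mul'_3,\quad \dia{d}c\cap\dia{\pi}\top\not\subseteq\emptyset. \]
In a model, $U$ is finite by Lemma~\ref{lem:line}. So Lemma~\ref{lem:mul}(i) applies, and the last constraint yields a halting run. Conversely, let $m$ bound the codes on a halting run. Take the domain $\{0,\ldots,m\}$ with $c=0$, $f(i)=\min(i+1,m)$, $Z=\{m\}$, and the relations and sets of Lemmas~\ref{lem:suc} and~\ref{lem:mul}. This is a model.

A single relation symbol $R$ suffices. By filling further arguments with $\top$, we may assume that it has arity one. Replace each of the five programs $r$ by $U?;R;Y_r?;R;U?$, with a fresh set variable $Y_r$. In any structure this is some relation on $U$, so the first direction is unaffected. In the model above, add for each pair $(x,y)$ in $r$ a new element $z$, which lies in $Y_r$ only and has $f(z)=z$. Let $R$ lead from $x$ to $z$ and from $z$ to $y$.\qed
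\end{proof}

The next proof combines an oracle with recurring computations in the style of Harel \cite{Harel86}.

\begin{lemma}[$\Sigma^1_2$-Hardness]\label{lem:high-hard}
Satisfiability is $\Sigma^1_2$-hard over every signature that has a constant and either two unary function symbols or a function symbol of arity at least two.
\end{lemma}
\begin{proof}
By the normal form theorem \cite{Rogers67}, every $\Sigma^1_2$ set $L\subseteq\Nat$ has a recursive predicate $P$ such that
\[ e\in L \iff \exists O\subseteq\Nat\ \ \forall\beta\in\Nat^{\Nat}\ \ \exists j\ \ P(e,O|j,\beta|j). \]
Here $O|j$ and $\beta|j$ are the first $j$ values of the characteristic function of $O$ and of $\beta$.

From $e$ we compute a nondeterministic counter machine with two further instructions, which test that the first counter is in $O$ or is not in $O$. In round $j=0,1,\ldots$ it has stored $\beta|j$. It reads $O|j$ and stops if $P(e,O|j,\beta|j)$ holds. Otherwise it guesses $\beta(j)$ in an increment loop, passes once through a distinguished state, and begins the next round. So $e\in L$ iff, for some $O$, no run visits the distinguished state infinitely often.

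Let the machine have $k\geq2$ counters, and let $Y$ be a set variable. The expression
\[ T=\dia{(v_{p_2}\cup\cdots\cup v_{p_k})^*}\bigl(Y\setminus(B_{p_2}\cup\cdots\cup B_{p_k})\bigr) \]
holds at the code of $n_1,\ldots,n_k$ iff $2^{n_1}\in Y$. We translate the oracle tests to $T?$ and $(\neg T)?$. Let $\pi_0$ describe the control paths from the initial to the distinguished state. Let $\pi_1$ describe the non-empty control paths from the distinguished state to itself. Treat all $u_{p_j}$ and $v_{p_j}$ as function symbols and take the system
\[ \wf(d),\quad U\cap Z\subseteq\emptyset,\quad \Mul_{p_1},\ldots,\Mul_{p_k},\quad \dia{d}c\subseteq[\pi_0]\,\mu X.[\pi_1]X. \]
In a model, $U=\Nat$ and Lemma~\ref{lem:mul}(ii) applies. The last constraint then says that for $O=\{i\mid 2^i\in Y\}$ no run visits the distinguished state infinitely often.

Conversely, let $O$ be such an oracle. Take the domain $D=\Nat\cup\{\infty\}$ with $c=0$, $f(i)=i+1$, $Z=\emptyset$, $W_p=\Nat$ and $Y=\{2^i\mid i\in O\}$. The programs of Lemma~\ref{lem:mul} are injective. Each is therefore obtained from the function that maps $y$ to the element leading to $y$, and to $\infty$ if there is none. Let all functions fix $\infty$. This is a model.

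It remains to reduce the signature. Let $f_0,\ldots,f_\ell$ be the function symbols used, so $\ell\geq1$. Given unary function symbols $g_0,g_1$, replace $f_j(E)$ by $g_1(g_0^j(E))$. A model of the new system defines a model of the old one. Conversely, identify $D$ with $D\times\{0\}$ inside $D\times\{0,\ldots,\ell\}$ and put
\[ g_0(x,j)=(x,\min(j+1,\ell)),\qquad g_1(x,j)=(f_j(x),0). \]
Then $g_1\circ g_0^j$ agrees with $f_j$ on $D$, so nothing changes on $U$.

Given instead a function symbol $h$ of arity at least two, let $c'=h(c,\ldots,c)$. Replace $g_0(E)$ by $h(E,c,\ldots,c)$ and $g_1(E)$ by $h(E,c',\ldots,c')$. In every structure these are images under total unary functions. In the model just built, let $h(x,y,\ldots)$ be $g_0(x)$ if $y=c$, and $g_1(x)$ otherwise. Since $c'=g_0(c)\neq c$, this recovers $g_0$ and $g_1$.\qed
\end{proof}

The $\Sigma^0_1$ upper bound adapts the well-quasi-order argument of Kozen's finite model theorem \cite{Kozen88}. We apply it to the relation symbols only.

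\begin{lemma}[Finite Support]\label{lem:support}
A satisfiable system has a countable model with a finite subset $F$ that contains the arguments of all edges of relation symbols.
\end{lemma}
\begin{proof}
Let $M$ be a countable model. Let $H$ be the graph of all positions and moves that occur in plays following $\sigma_M$ from main positions won by Eve. Its infinite paths are even, so Lemma~\ref{lem:rank} provides a map $\rho$. Write $a'\preceq a$ if $\tp_M(a')=\tp_M(a)$ and $\rho(a',q)\leq\rho(a,q)$ for all $q\in\tp_M(a)$.

There are finitely many types, and a finite product of well-orders is a well-quasi-order. So $\preceq$ is a well-quasi-order. Hence there are a finite set $F$ and a map $a\mapsto a^*\in F$ with $a^*\preceq a$ for all $a$. Let $M'$ arise by replacing each edge $e=(b_1,\ldots,b_k,a)$ of a relation symbol with $e^*=(b_1^*,\ldots,b_k^*,a)$. Constants and functions are unchanged, so $M'$ is a structure.

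In $\G(M')$, from $(a,q)$ with $q\in\tp_M(a)$, Eve follows $\sigma_M$ with two changes. If $\sigma_M$ chooses a relation edge $e$, she chooses $e^*$. If Adam chooses a relation edge, she writes it as $e^*$ for some $e$ and answers as $\sigma_M$ answers $e$. In both cases record the auxiliary position with $e$ in place of $e^*$.

The recorded play follows arcs of $H$, except that an arc into $(b_i,q_i)$ may be redirected to $(b_i^*,q_i)$. This position lies in $H$, and its $\rho$-value is not larger. So Eve wins the finite plays, and she wins the infinite ones by Lemma~\ref{lem:rank}. By Lemma~\ref{lem:transfer}, all elements keep their types.\qed
\end{proof}

\begin{lemma}[Upper Bounds]\label{lem:upper}
Satisfiability is in $\Sigma^1_2$. For systems whose only function symbol is a unary $f$ it is in $\Sigma^0_1$. If such systems have no relation symbols, it is decidable.
\end{lemma}
\begin{proof}
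By Lemma~\ref{lem:countable}, a system is satisfiable iff there are a structure on a subset of $\Nat$, a witness $a$ for each constraint $q\neq\emptyset$, and a positional strategy with the following property. It wins from these positions $(a,q)$, and from all positions $(a,\bar q)$ for each constraint $q=\emptyset$. Being a structure is an arithmetical condition. That all plays following a strategy are won is a $\Pi^1_1$ condition. So satisfiability is in $\Sigma^1_2$.

Now let $f$ be the only function symbol, and fix $m$. Consider models as in Lemma~\ref{lem:support} with $|F|\leq m$. Use existentially quantified first-order variables for the constants and for an enumeration $z_1,\ldots,z_m$ of $F$. For each relation symbol $R$ and each tuple $(i_1,\ldots,i_k)$, use an existentially quantified set variable for the elements that have an $R$-edge with arguments $z_{i_1},\ldots,z_{i_k}$. Least fixpoints are definable in monadic second-order logic. So the existence of such a model amounts to the truth of a monadic second-order sentence in some countable set with one unary function. This is decidable by Rabin's theorem \cite{Rabin69}.

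By Lemma~\ref{lem:support}, trying $m=0,1,2,\ldots$ succeeds iff the system is satisfiable. Without relation symbols $m=0$ suffices.\qed
\end{proof}

\begin{theorem}[Classification]\label{theo:class}
Consider satisfiability of Tarskian set constraints with recursion over a fixed signature.
\begin{enumerate}
\item Without constants it is NEXPTIME-complete if some function symbol has arity at least two, and in EXPTIME otherwise.
\item Without function symbols it is in EXPTIME.
\item With a constant and exactly one function symbol, which is unary, it is $\Sigma^0_1$-complete if there is a relation symbol, and decidable otherwise.
\item In all other cases it is $\Sigma^1_2$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts 1 and 2 follow from Theorem~\ref{theo:decide} and Lemmas~\ref{lem:hard} and~\ref{lem:exp}. Parts 3 and 4 follow from Lemmas~\ref{lem:re-hard}, \ref{lem:high-hard} and~\ref{lem:upper}.\qed
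\end{proof}

\section{Enriched $\mu$-Calculi and Herbrand Constraints}\label{sec:appl}

The $\mu$-calculus with converse, counting and nominals is undecidable \cite{BP04}, and it becomes decidable when any one of the three features is dropped \cite{BLMV08}. In particular, nominals can be combined with \emph{deterministic} programs. Our reductions show that they cannot be combined with a single \emph{injective} program, even if formulas never follow a program backwards.

\begin{corollary}\label{cor:mu}
(i) Satisfiability of the $\mu$-calculus without converse, with one nominal and two programs, is undecidable over Kripke structures in which the first program is injective. (ii) Satisfiability of the $\mu$-calculus with converse, counting and nominals is $\Sigma^1_2$-hard.
\end{corollary}
\begin{proof}
(i) Such a Kripke structure is a frame in which $c$ is a singleton and $f$ is a partial function. Take the system of Lemma~\ref{lem:re-hard} over $c$, $f$ and $R$. Let $\Phi$ be the intersection of the expressions $\neg E\cup F$ for its inclusions $E\subseteq F$, and consider the formula
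\[ U\cap Z\cap[d^*]\Phi\cap\dia{d^*}(\dia{d}c\cap\dia{\pi}\top). \]
If $U\cap Z$ is non-empty, Lemma~\ref{lem:line} holds with finite $m$ also for partial $f$. Totality is used nowhere else. From $m$ the program $d^*$ reaches exactly $U$. So the formula is satisfiable iff the machine halts.

(ii) Define $\Phi$ in the same way from the system of Lemma~\ref{lem:high-hard}, before the reduction of the signature. Let $\Psi$ say that there is exactly one $g^-$-successor for each function symbol $g$. Consider the formula $c\cap[(f^-)^*](\Phi\cap\Psi)$. In a model of it, the points reached from $c$ by $(f^-)^*$ form $U$, and all functions are defined and single-valued on $U$. This is all that the proof of Lemma~\ref{lem:high-hard} uses. So the formula is satisfiable iff $e\in L$.\qed
\end{proof}

In \emph{Herbrand} set constraints the structure is the ground term algebra, and only the set variables are unknown. A \emph{projection} is an expression such as $h^{-1}_1(E)=\{x\mid\exists y.\,h(x,y)\in E\}$. Herbrand set constraints with projections are decidable in NEXPTIME \cite{CP10}. This result does not extend to recursion.

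\begin{corollary}
Satisfiability of Herbrand set constraints with projections and least fixpoints is undecidable over a constant $c$, a unary $f$ and a binary $h$.
\end{corollary}
\begin{proof}
In the first system of Lemma~\ref{lem:re-hard}, replace $r(E)$ by $h^{-1}_1(Y_r\cap h(\top,E))$ for each of the five relation symbols $r$. Then $r$ leads from $x$ to $y$ iff $h(x,y)\in Y_r$. A solution therefore gives a model of the original system. Conversely, $h$ is injective, so every relation on ground terms arises from some $Y_r$. A halting run thus gives a solution with $Z=\{f^m(c)\}$.\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

If the signature has a relation symbol, recursive Tarskian set constraints are decidable exactly when its constants and function symbols generate finitely many ground terms. Without relation symbols there is one further decidable case, that of a single unary function symbol. Total functions of any arity are harmless as long as elements can be duplicated, because the edges that totality adds occur only finitely often in any play.

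Our results concern arbitrary models. The models built in Lemma~\ref{lem:re-hard} are finite, so finite satisfiability is undecidable over those signatures as well. For the constant-free fragment we do not know whether finite satisfiability is decidable. Lemma~\ref{lem:complete} gives no information here, since it produces infinite models. Its proof also fails for projections, which let a play pass through a link in both directions. Finally, we have not determined the complexity of the case that rests on Rabin's theorem.

\begin{thebibliography}{99}

\bibitem{BLMV08}
P.~A. Bonatti, C.~Lutz, A.~Murano, and M.~Y. Vardi.
The complexity of enriched $\mu$-calculi.
\emph{Logical Methods in Computer Science}, 4(3), 2008.

\bibitem{BP04}
P.~A. Bonatti and A.~Peron.
On the undecidability of logics with converse, nominals, recursion and counting.
\emph{Artificial Intelligence}, 158(1):75--96, 2004.

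\bibitem{BGG97}
E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich.
\emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{CP10}
W.~Charatonik and L.~Pacholski.
Set constraints with projections.
\emph{Journal of the ACM}, 57(4), 2010.

\bibitem{CM14}
T.~Colcombet and A.~Manuel.
$\mu$-calculus on data words. arXiv:1404.4827, 2014.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS 1991}, pages 368--377.

\bibitem{GMWK02}
R.~Givan, D.~McAllester, C.~Witty, and D.~Kozen.
Tarskian set constraints.
\emph{Information and Computation}, 174(2):105--131, 2002.

\bibitem{Harel86}
D.~Harel.
Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness.
\emph{Journal of the ACM}, 33(1):224--248, 1986.

\bibitem{Kozen88}
D.~Kozen.
A finite model theorem for the propositional $\mu$-calculus.
\emph{Studia Logica}, 47(3):233--241, 1988.

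\bibitem{MGWK96}
D.~McAllester, R.~Givan, C.~Witty, and D.~Kozen.
Tarskian set constraints.
In \emph{LICS 1996}, pages 138--147.

\bibitem{MP98}
P.~Mielniczuk and L.~Pacholski.
Tarskian set constraints are in NEXPTIME.
In \emph{MFCS 1998}, pages 589--596.

\bibitem{Minsky67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Piterman07}
N.~Piterman.
From nondeterministic B\"uchi and Streett automata to deterministic parity automata.
\emph{Logical Methods in Computer Science}, 3(3), 2007.

\bibitem{Rabin69}
M.~O. Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Transactions of the AMS}, 141:1--35, 1969.

\bibitem{Rogers67}
H.~Rogers.
\emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\bibitem{SV01}
U.~Sattler and M.~Y. Vardi.
The hybrid $\mu$-calculus.
In \emph{IJCAR 2001}, pages 76--91.

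\bibitem{SE89}
R.~S. Streett and E.~A. Emerson.
An automata theoretic decision procedure for the propositional mu-calculus.
\emph{Information and Computation}, 81(3):249--264, 1989.

\bibitem{Zielonka98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on infinite trees.
\emph{Theoretical Computer Science}, 200:135--183, 1998.

\end{thebibliography}

\end{document}
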